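\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bo}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Critical Points and the Fredholm Alternative]{Absence of Critical Points for the Helmholtz Equation via the Fredholm Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\omega$ solve $-\dv(a\nabla u_\omega)-\omega qu_\omega=0$ in a bounded domain $\Omega\subset\R^3$, with a fixed boundary value $g$. Alberti proved that, for \emph{admissible} $g$, the solutions corresponding to a sufficiently fine grid of frequencies in any given interval have no common critical point in $\Ob$. We give a short real-variable proof of this theorem, under the same hypotheses. The closed span of the solutions in $C^1(\Ob)$ is invariant under the resolvent, and the Fredholm alternative, applied inside this span, shows that it contains the eigenfunctions that define admissibility. No holomorphic functions, eigenfunction series or spectral asymptotics are needed.
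\end{abstract}

\maketitle

\section{Introduction}

In a simply connected planar domain, a solution of the conductivity equation $-\dv(a\nabla u)=0$ has no interior critical points if its boundary value has just one local maximum and one local minimum \cite{AM}. This is the principle behind the Rad\'o--Kneser--Choquet theorem. It has no counterpart in three dimensions, where no boundary value excludes critical points for all conductivities at once \cite{ABD}. Solutions with non-vanishing gradient are nevertheless required by many reconstruction methods in hybrid imaging \cite{AC,Bal}.

For the Helmholtz equation
\begin{equation}\label{eq:helmholtz}
\left\{\begin{array}{ll}
-\dv(a\nabla u_\omega)-\omega q u_\omega=0 & \text{in }\Omega,\\
u_\omega=g & \text{on }\bo,
\end{array}\right.
\end{equation}
one may keep $g$ fixed and use different frequencies $\omega$ in different parts of $\Omega$. This approach was developed in \cite{A13,A15} for constraints that are known to hold at one frequency, usually $\omega=0$. For the constraint $\nabla u_\omega\ne0$, Alberti \cite{A16} replaced this requirement by a spectral condition. The boundary value selects an element $\Phi_\lambda$ of each Dirichlet eigenspace, and $g$ is called admissible when the functions $\Phi_\lambda$ have no common critical point. The main theorem of \cite{A16} says that finitely many solutions $u_\omega$, with frequencies on a uniform grid in a prescribed interval, then have no common critical point either.

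The proof in \cite{A16}, the only one we know of in the literature, starts from the holomorphicity of $\omega\mapsto u_\omega\in C^1(\Ob)$. Weyl-type bounds on the eigenvalues and polynomial bounds on the $C^1$ norms of the eigenfunctions show that the eigenfunction series of $\partial_\omega^m u_\omega$ converges in $C^1(\Ob)$ for large $m$. The series reveals a singularity of $\omega\mapsto\nabla u_\omega(x)$ at some eigenvalue, and analytic continuation carries this information to the grid. One can shorten the middle part by recognising $\Phi_\lambda$ as the residue at $\lambda$ of the solution map, which is known to be meromorphic with values in $H^1(\Omega)$ (see, e.g., \cite{BNP}). That route still requires a Laurent expansion in the $C^1$ norm, followed by analytic continuation.

Here we dispense with both the analysis of the singularity and the continuation. We show directly that \emph{each $\Phi_\lambda$ is a $C^1$ limit of linear combinations of the solutions at the grid frequencies} (Proposition~\ref{prop:span}), so that a critical point common to these solutions is critical for every $\Phi_\lambda$. The frequency stays real and is never made to approach an eigenvalue. Besides Green's formula, we use only the Schauder estimate and the Fredholm alternative, the two results by which \eqref{eq:helmholtz} is solved in $C^1(\Ob)$ in the first place.

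The argument has classical antecedents. The closest that we know is due to Behrndt and Rohleder \cite[Lemma~2.6]{BR}. They use an invariant subspace, together with unique continuation, to prove that solutions span a dense subspace of $L^2(\Omega)$ when both the (complex) frequency and the boundary value vary. Identity \eqref{eq:quotient} below is standard, see \cite[Lemma~2.4]{BR}. Our use of the Fredholm alternative is an elementary case of a familiar fact from the Riesz theory: a closed invariant subspace of a compact operator is preserved by its spectral projections. The concluding compactness argument is that of \cite{A13,A16}.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:proof} the proofs. In Section~\ref{sec:other} we comment on other constraints.

\section{Main Results}\label{sec:main}

All functions are real-valued, and equations are understood in the weak sense. Fix $\alpha\in(0,1)$ and a bounded domain $\Omega\subset\R^3$ of class $C^{1,\alpha}$, with outer unit normal $\nu$. The coefficients $a\in C^{0,\alpha}(\Ob;\R^{3\times3})$ and $q\in L^\infty(\Omega)$ satisfy, for some $\Lambda>0$,
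\begin{equation}\label{eq:ellipticity}
\Lambda^{-1}|\xi|^2\le a\xi\cdot\xi\le\Lambda|\xi|^2\quad(\xi\in\R^3),
\qquad \Lambda^{-1}\le q\le\Lambda\quad\text{a.e.}
\end{equation}
The setting of \cite{A16} is self-adjoint, and we take $a$ symmetric; Remark~\ref{rem:symmetry} shows that nothing is lost by this.

Write $\langle f,h\rangle=\int_\Omega qfh\,dx$. Let $\lambda_l>0$ and $\varphi_l\in H^1_0(\Omega)$, $l\ge1$, be the Dirichlet eigenvalues, repeated according to multiplicity, and eigenfunctions:
\[
-\dv(a\nabla\varphi_l)=\lambda_lq\varphi_l\quad\text{in }\Omega,
\qquad\langle\varphi_k,\varphi_l\rangle=\delta_{kl}.
\]
Recall that $\lambda_l\to\infty$ and $\varphi_l\in C^1(\Ob)$ \cite[Chapter~8]{GT}. Put $\Sigma=\{\lambda_l:l\ge1\}$ and $\psi_l=a\nabla\varphi_l\cdot\nu$. Given $g\in C^{1,\alpha}(\Ob)$, we denote by $u_\omega$ the unique solution of \eqref{eq:helmholtz} for $\omega\in\R\setminus\Sigma$, and we consider the finite sums
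\[
\Phi_\lambda=\sum_{l:\lambda_l=\lambda}(g,\psi_l)_{L^2(\bo)}\,\varphi_l,\qquad\lambda\in\Sigma.
\]

\begin{defn}[{\cite[Definition~1]{A16}}]
The boundary value $g$ is \emph{admissible} if at each $x\in\Ob$ we have $\nabla\Phi_\lambda(x)\neq0$ for some $\lambda\in\Sigma$.
\end{defn}

The frequencies are taken from an interval $\A=[K_{min},K_{max}]$, with $K_{min}<K_{max}$, along the nested grids
\[
K^{(n)}=\{K_{min}+j2^{-n}(K_{max}-K_{min}):j=0,\dots,2^n\},\qquad n\in\N.
\]

\begin{thm}[{Alberti \cite[Theorem~2]{A16}}]\label{thm:main}
Let $\Omega$, $a$ and $q$ be as above, and let $g\in C^{1,\alpha}(\Ob)$ be admissible. Then, for some $n\in\N$, there are relatively open sets $\Omega_\omega\subseteq\Ob$ such that
\[
\Ob=\bigcup_{\omega\in K^{(n)}\setminus\Sigma}\Omega_\omega
\]
and $|\nabla u_\omega(x)|>0$ whenever $\omega\in K^{(n)}\setminus\Sigma$ and $x\in\Omega_\omega$.
\end{thm}

We deduce the theorem from the following approximation property, which holds whether or not $g$ is admissible.

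\begin{prop}\label{prop:span}
Let $\Omega$, $a$ and $q$ be as above and $g\in C^{1,\alpha}(\Ob)$. If $K\subseteq\R\setminus\Sigma$ has an accumulation point $\mu\in\R\setminus\Sigma$, then the closure of $\spn\{u_\omega:\omega\in K\}$ in $C^1(\Ob)$ contains $\Phi_\lambda$ for every $\lambda\in\Sigma$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We work in the Banach space $X=C^1(\Ob)$ and quote two textbook results.
\begin{itemize}
\item \emph{The Schauder estimate} \cite[Theorems~8.16, 8.33 and 8.34]{GT}. If $f\in L^\infty(\Omega)$ and $h\in C^{1,\alpha}(\Ob)$, the solution of $-\dv(a\nabla v)=f$ in $\Omega$, $v=h$ on $\bo$, lies in $C^{1,\alpha}(\Ob)$, and $\|v\|_{C^{1,\alpha}}\le C(\|f\|_{L^\infty}+\|h\|_{C^{1,\alpha}})$.
\item \emph{The Fredholm alternative} \cite[Theorem~5.3]{GT}. If $B$ is a compact operator on a Banach space and $I-B$ is injective, then $I-B$ is onto and its inverse is bounded.
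\end{itemize}

The first lemma collects standard facts on the Dirichlet problem.

\begin{lem}\label{lem:standard}
The map $\omega\mapsto u_\omega$ is continuous from $\R\setminus\Sigma$ to $X$. For fixed $\mu\in\R\setminus\Sigma$, the problem
\begin{equation}\label{eq:R}
-\dv(a\nabla Rf)-\mu qRf=qf\quad\text{in }\Omega,\qquad Rf=0\quad\text{on }\bo,
\end{equation}
defines a compact operator $R\colon X\to X$. For all $f\in X$ and $l\ge1$,
\begin{equation}\label{eq:coefficients}
(\lambda_l-\mu)\langle Rf,\varphi_l\rangle=\langle f,\varphi_l\rangle,
\qquad
(\mu-\lambda_l)\langle u_\mu,\varphi_l\rangle=(g,\psi_l)_{L^2(\bo)}.
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the solution operator of \eqref{eq:R} for $\mu=0$. By the Schauder estimate and the Arzel\`a--Ascoli theorem, $u_0\in X$ and $T$ is compact on $X$. A non-zero element of $\ker(I-\omega T)$ is an eigenfunction with eigenvalue $\omega$, so $I-\omega T$ is invertible for $\omega\notin\Sigma$, by the Fredholm alternative. Problems \eqref{eq:helmholtz} and \eqref{eq:R} are then solved by
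\[
u_\omega=(I-\omega T)^{-1}u_0,\qquad R=(I-\mu T)^{-1}T.
\]
These formulae give the continuity of $\omega\mapsto u_\omega$ and the compactness of $R$.

For $v\in X$, Green's formula\footnote{This is the divergence theorem for the field $v\,a\nabla\varphi_l$, which is continuous on $\Ob$ and has bounded divergence. It reduces to the smooth case in the usual way: localising, translating and mollifying approximates the field uniformly and its divergence in $L^1(\Omega)$.} reads
\begin{equation}\label{eq:green}
\int_\Omega a\nabla v\cdot\nabla\varphi_l\,dx=\lambda_l\langle v,\varphi_l\rangle+(v,\psi_l)_{L^2(\bo)}.
\end{equation}
By \eqref{eq:R} and \eqref{eq:helmholtz}, the left-hand side equals $\langle\mu Rf+f,\varphi_l\rangle$ for $v=Rf$, and $\mu\langle u_\mu,\varphi_l\rangle$ for $v=u_\mu$. This proves \eqref{eq:coefficients}.
\end{proof}

We now apply the Fredholm alternative again, this time inside the closed span of the solutions.

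\begin{proof}[Proof of Proposition~\ref{prop:span}]
Let $V$ be the closure in $X$ of $\spn\{u_\omega:\omega\in K\setminus\{\mu\}\}$. By continuity, $u_\mu\in V$. The difference $u_\omega-u_\mu$ solves \eqref{eq:R} with $f=(\omega-\mu)u_\omega$, so that
\begin{equation}\label{eq:quotient}
Ru_\omega=\frac{u_\omega-u_\mu}{\omega-\mu}\in V,\qquad\omega\in K\setminus\{\mu\}.
\end{equation}
Since $R$ is bounded, $R(V)\subseteq V$.

Fix $\lambda\in\Sigma$, let $E=\spn\{\varphi_l:\lambda_l=\lambda\}$ be its eigenspace, and set
\[
S=I-(\lambda-\mu)R,\qquad W=\{v\in V:\langle v,\varphi\rangle=0\text{ for all }\varphi\in E\}.
\]
We have $\ker S\subseteq E$ by \eqref{eq:R}, and $S(V)\subseteq W$ by the first identity in \eqref{eq:coefficients}. In particular, $S$ maps the closed subspace $W$ into itself, and it is injective there because $E\cap W=\{0\}$. As $I-S$ is compact, the Fredholm alternative in $W$ gives $S(W)=W$.

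Hence $Su_\mu=Sw$ for some $w\in W$, and so $u_\mu-w\in V\cap E$. Since $w$ is orthogonal to $E$, the second identity in \eqref{eq:coefficients} yields
\[
u_\mu-w=\sum_{l:\lambda_l=\lambda}\langle u_\mu,\varphi_l\rangle\varphi_l=\frac{\Phi_\lambda}{\mu-\lambda}.
\]
Therefore $\Phi_\lambda\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\A\cap\Sigma$ is finite, the set $K=\bigcup_n(K^{(n)}\setminus\Sigma)$ accumulates at every point of $\A$, and Proposition~\ref{prop:span} applies to it. For $\omega\in K$, consider the relatively open set
\[
\Omega_\omega=\{x\in\Ob:\nabla u_\omega(x)\ne0\}.
\]
Suppose that $x\in\Ob$ lies in none of these sets. Then the closed subspace $\{v\in X:\nabla v(x)=0\}$ contains $u_\omega$ for all $\omega\in K$, and hence every $\Phi_\lambda$, contrary to admissibility. Thus the sets $\Omega_\omega$ cover $\Ob$. By compactness finitely many of them suffice, and, the grids being nested, the corresponding frequencies belong to a single $K^{(n)}\setminus\Sigma$.
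\end{proof}

\begin{rem}\label{rem:symmetry}
The condition $a=a^T$ is not listed in \cite[Theorem~2]{A16}, whose setting instead has the $\varphi_l$ form an orthonormal basis of $L^2(\Omega)$ for $\langle\cdot,\cdot\rangle$. This is enough for \eqref{eq:green}, the only step of our proof that uses symmetry. Indeed, $T$, regarded as an operator on $L^2(\Omega)$, is then diagonal in an orthonormal basis. It therefore equals its adjoint, which is the solution operator for $a^T$, and so $-\dv(a^T\nabla\varphi_l)=\lambda_lq\varphi_l$. Moreover $a^T\nabla\varphi_l\cdot\nu=\psi_l$, because $\nabla\varphi_l$ is parallel to $\nu$ on $\bo$. The divergence theorem for $v\,a^T\nabla\varphi_l$ now gives \eqref{eq:green}.
\end{rem}

\section{Other Constraints}\label{sec:other}

The dimension played no role above, and the gradient entered only in the last proof, through the fact that $v\mapsto\nabla v$ is linear and bounded from $X$ to $C(\Ob;\R^3)$. Let $D\subseteq\Ob$ be compact, and let $\zeta\colon X\to C(D;\R^m)$ be any bounded linear map such that the functions $\zeta(\Phi_\lambda)$, $\lambda\in\Sigma$, have no common zero. The same proof shows that, for some $n$, the functions $\zeta(u_\omega)$, $\omega\in K^{(n)}\setminus\Sigma$, have no common zero. The choice $\zeta(v)=\partial_{x_1}v$, with $D=\overline{\Omega'}$ and $\Omega'\Subset\Omega$, recovers the result of \cite[Section~5]{A16} on strongly admissible boundary values.

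The argument does rely on the linearity of $\zeta$. It therefore does not address the question, raised in \cite{A16}, of the Jacobian of three solutions with different boundary values at a common frequency.

\end{document}
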